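\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The spectrum and the nodal count of a planar drum]{The Spectrum and the Nodal Count\\ Do Not Determine a Planar Drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gnutzmann, Karageorge and Smilansky asked whether the numbers of nodal domains of the eigenfunctions of a drum determine its shape. Gnutzmann, Smilansky and Sondergaard conjectured that these numbers distinguish isospectral objects. We answer both questions in the negative for planar domains with a singular boundary point. Take finitely many smooth planar drums of arbitrary shapes, all clamped or all free. We cut holes in each of them, inside an arbitrarily small disc, and leave the edges of the holes free. The resulting drums have the same simple spectrum and, for every $n$, their $n^{\textrm{th}}$ eigenfunctions have the same number of nodal domains. Their boundaries have finite length and are smooth except at one point. The proof exploits the effect of a cycle on the nodal count of a small graph. In addition, we prove that a discrete graph with nodal domain count $\{1,2,3,\ldots\}$ is a tree, as conjectured by Band.
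\end{abstract}
\maketitle

\section{Introduction}

The zeros of an eigenfunction cut a vibrating body into pieces, and counting these pieces is one of the oldest problems of spectral theory. Sturm showed that the $n^{\textrm{th}}$ mode of a string has exactly $n$ nodal domains, and Courant that the $n^{\textrm{th}}$ mode of a membrane has at most $n$ \cite{CH}. Much later these numbers were proposed as the data of an inverse problem. Kac had asked whether the eigenvalues determine a planar drum \cite{Kac}, and Gordon, Webb and Wolpert found that they do not \cite{GWW}. Gnutzmann, Karageorge and Smilansky asked whether one can \emph{count} the shape of a drum instead \cite{GKS}. Gnutzmann, Smilansky and Sondergaard proposed that the nodal count supplies the information missing from the spectrum, so that isospectral objects which are not isometric have different nodal counts \cite{GSS}.

There is evidence on both sides. The nodal count determines the shape within several separable families, such as rectangles, flat two-dimensional tori and certain surfaces of revolution \cite{SS,Kla,KS}. It distinguishes the Conway--Sloane isospectral tori when the domains are counted in a fundamental cell \cite{BKP}. On the other hand, Br\"uning and Fajman showed that corresponding eigenfunctions of these four-dimensional tori have equally many nodal domains on the tori themselves \cite{BF}, and there are isospectral graphs with equal nodal counts \cite{OB,JJ}. Band proved that the number of \emph{zeros} distinguishes trees from all other graphs, and conjectured the same for the number of nodal \emph{domains} of a discrete graph \cite{Band}. For planar drums, the setting of Kac's question, we know of no earlier example of two dissimilar domains with the same nodal count, isospectral or not.

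We construct such drums, with outer rims prescribed at will. Several ingredients are classical. Rooms joined by thin passages go back to Courant and Hilbert \cite{CH}, and their asymptotics were studied by Jimbo and Arrieta, among others \cite{Jim,Arr}. Hempel, Seco and Simon used infinitely many rooms to prescribe the essential Neumann spectrum \cite{HSS}. Colin de Verdi\`ere prescribed finitely many eigenvalues by approximating a graph and then applying a topological argument \cite{CdV}; see also \cite{HKP}. Our genericity argument follows the method of Uhlenbeck \cite{Uhl}. The new ingredient is a pair of small graphs which insert the same eigenvalues, with the same nodal counts, but change the count of the \emph{next} eigenfunction by different amounts. They let us correct the nodal count one index at a time, without knowing anything about the nodal sets of the original drums.

The rest of this section fixes the notation and states the two theorems. Section \ref{sec:tools} collects the tools. Sections \ref{sec:discrete} and \ref{sec:drums} prove the theorems for discrete graphs and for drums, and are independent of each other. Section \ref{sec:thin} proves the two lemmas on thin networks which are stated in section \ref{sec:tools}. We end with a discussion.

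\subsection{Drums}
A \emph{drum} is a bounded connected open set $U\subset\R^2$, some of whose smooth boundary components may be declared \emph{clamped}. The rest of the boundary is \emph{free}. Its Laplacian is the operator of the form $\int_U|\nabla u|^2$ on the functions in $H^1(U)$ which vanish on the clamped components. On a smooth boundary this gives the Dirichlet condition on the clamped part and the Neumann condition on the free part. If the resolvent is compact, we write $\lambda_1\le\lambda_2\le\ldots$ for the eigenvalues and $f_1,f_2,\ldots$ for real orthonormal eigenfunctions.

\subsection{Discrete graphs}
A \emph{Schr\"odinger operator} on a finite connected simple graph with vertex set $\V$ is a real symmetric matrix $L$ whose off-diagonal entries are negative on edges and zero elsewhere. We denote its eigenvalues and eigenvectors by $\lambda_n$ and $f_n$ as well.

\subsection{The nodal count}
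The \emph{nodal domains} of a function $f$ on a drum are the components of $\{f\ne0\}$. For a nowhere vanishing function on a graph, they are the components which remain after deleting the edges on which $f$ changes sign. We denote their number by $\nu(f)$. If $\lambda_n$ is simple, then $\nu_n:=\nu(f_n)$ involves no choices.

\subsection{The main results}

\begin{thm}\label{thm:drums}
Let $\Omega_1,\ldots,\Omega_q$ be bounded connected planar domains with $C^\infty$ boundaries, either all clamped or all free. Let $Z_i$ be any open disc with closure in $\Omega_i$. There are compact sets $K_i\subset Z_i$ such that the drums $\widetilde\Omega_i=\Omega_i\setminus K_i$, with $\partial K_i$ free, have the following properties.
\begin{enumerate}
\item $\widetilde\Omega_i$ is connected. Its boundary has finite length and is $C^\infty$ except at one point.
\item The Laplacian of $\widetilde\Omega_i$ has compact resolvent and simple spectrum.
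\item For every $n$,
\[
\lambda_n(\widetilde\Omega_1)=\cdots=\lambda_n(\widetilde\Omega_q)
\quad\textrm{and}\quad
\nu_n(\widetilde\Omega_1)=\cdots=\nu_n(\widetilde\Omega_q).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:discrete}
Let $L$ be a Schr\"odinger operator on a graph, with simple eigenvalues and nowhere vanishing eigenvectors. If $\nu_n=n$ for all $n$, then the graph is a tree.
\end{thm}

In theorem \ref{thm:drums} one may start, for instance, from a disc and an arbitrarily elongated ellipse. The free case gives planar domains with the pure Neumann condition. The singular point cannot be avoided in a statement of this generality, since for smooth drums Weyl's law recovers the area from the spectrum. The converse of theorem \ref{thm:discrete} is known \cite{Fie,Biy}, so that theorem characterizes trees.

\section{Tools Needed for the Proofs}\label{sec:tools}

\subsection{Deformations}\label{sub:deform}
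Fix one of the domains $\Omega$ and its disc $Z$. First remove from $Z$ three disjoint closed smooth Jordan regions with boundaries $\Gamma_1,\Gamma_2,\Gamma_3$, where $\Gamma_3$ contains a straight segment. We then change the domain by a sequence of \emph{moves}.

Each move has a \emph{working disc}. This is a closed disc $D\subset Z$, centred at a point $x$ of the straight segment, which the current domain $U$ meets in a half-disc. It is chosen inside the working disc of the previous move. A \emph{deformation} replaces $U$ by $\Phi(U)$, where $\Phi$ is a diffeomorphism which is $C^\infty$-close to the identity, and equals the identity on $D$ and outside a compact subset of $Z$. A move is a deformation, possibly followed by the attachment of a thin network inside $D$ (subsection \ref{sub:networks}).

The domains obtained in this way are called \emph{admissible}. They are smooth, and their \emph{inner boundary} $\partial U\cap Z$ is free. We keep the names $\Gamma_1,\Gamma_2$ for the deformed curves.

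We use two standard facts. The first is unique continuation: a solution of $\Delta u+\lambda u=0$ which vanishes on an arc of the free boundary vanishes identically. In particular, we may choose $x$ and $D$ so that finitely many given eigenfunctions have no zeros in $\overline U\cap D$. The second is Hadamard's formula (see \cite{Hen}). If the free boundary moves with outward normal velocity $w$, then the first variations of an eigenvalue $\lambda$ are the eigenvalues of the form
\begin{equation}\label{eq:hadamard}
(f,g)\mapsto\int_{\partial U}(f'g'-\lambda fg)\,w
\end{equation}
on its eigenspace. Primes denote derivatives with respect to arclength.

Let $d$ be a smooth function on $\overline\Omega$ which vanishes to first order on the clamped boundary and is positive elsewhere. We call $f$ \emph{regular} if $0$ is a regular value both of $f/d$ and of its restriction to the boundary. The number of nodal domains of a regular function is unchanged by $C^2$-small perturbations which vanish on the clamped boundary. The same holds on $\overline U\setminus D$ if $f$ has no zeros on the semicircle $\overline U\cap\partial D$.

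\begin{defn}
Let $U$ be admissible, with $\lambda_1<\cdots<\lambda_{n+1}$. It is \emph{$n$-generic} if $f_1,\ldots,f_n$ are regular. It is \emph{$n$-flexible} if the functions
\[
\varrho_j:=|\nabla f_j|^2-\lambda_jf_j^2\qquad(j\le n,\ \lambda_j\neq0)
\]
are linearly independent on the inner boundary.
\end{defn}

Both properties are open under deformations. The linear independence persists outside a sufficiently small working disc, and we always take $D$ this small. By (\ref{eq:hadamard}), flexibility then means that the vector $\Lambda_n$ of the nonzero eigenvalues among $\lambda_1,\ldots,\lambda_n$ depends submersively on the deformation.

\begin{lem}\label{lem:generic}
An admissible domain can be made $n$-generic by an arbitrarily small deformation.
\end{lem}

\begin{proof}
Let $f,g$ be orthonormal eigenfunctions with the same eigenvalue $\lambda$, which is then positive. Suppose that (\ref{eq:hadamard}) is scalar for all $w$ supported on $\Gamma_1$. Then $F=f+ig$ satisfies $F'^2=\lambda F^2$ on $\Gamma_1$. Hence $F=Ce^{\pm\sqrt\lambda s}$ on some arc, and a nontrivial real combination of $f$ and $g$ vanishes there. This contradicts unique continuation. So multiple eigenvalues can be split, and finitely many small deformations make the first $n+1$ eigenvalues simple.

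Now let $f$ belong to a simple eigenvalue $\lambda>0$, and let $z\in\overline U$ be a point at which regularity fails. Choose $\Gamma\in\{\Gamma_1,\Gamma_2\}$ not containing $z$, and move $\Gamma$ with velocity $w$. Differentiating the weak eigenvalue equation gives
\[
\int_U(\nabla\dot f\cdot\nabla\varphi-\lambda\dot f\varphi)=\dot\lambda\int_Uf\varphi-\int_\Gamma(f'\varphi'-\lambda f\varphi)\,w
\]
for smooth test functions $\varphi$. Since $(f/d)(z)=0$, it follows that
\[
(\dot f/d)(z)=-\int_\Gamma(f'R'-\lambda fR)\,w.
\]
Here $R$ is a nonzero multiple of the kernel of the reduced resolvent with pole at $z$, or of its normal derivative in $z$ if $z$ is clamped. The function $R$ is singular at $z$. Elsewhere it satisfies $\Delta R+\lambda R=0$ and the boundary conditions, again because $(f/d)(z)=0$.

Suppose that $f'R'=\lambda fR$ on $\Gamma$. On a component of $\Gamma\cap\{fR\ne0\}$ we then have $(\log|f|)'(\log|R|)'=\lambda>0$, so that $|fR|$ is strictly monotone. This is impossible, since the component is either a closed curve or an arc with $fR=0$ at both ends. Thus $fR\equiv0$ on $\Gamma$, which contradicts unique continuation. Hence some $w$ gives $(\dot f/d)(z)\ne0$.

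The set of bad points $z$ is compact. So there is a finite-dimensional family of deformations, with small parameter $t$, for which $0$ is a regular value of $(t,z)\mapsto(f_t/d)(z)$ and of its restriction to the boundary. By Sard's theorem $f_t$ is regular for almost every $t$. We treat $f_1,\ldots,f_n$ in turn.
\end{proof}

\begin{lem}\label{lem:restore}
Suppose that $q$ admissible domains are $n$-flexible and have the same first $n$ eigenvalues. Given $n'\ge n$, arbitrarily small deformations make all of them $n'$-generic, and leave them $n$-flexible with the same first $n$ eigenvalues as one another.
\end{lem}

\begin{proof}
For each domain take a small neighbourhood of the identity among the deformations. On it $\Lambda_n$ is continuous and open, and the $n'$-generic domains form a dense open subset by lemma \ref{lem:generic}. The image of this subset is dense and open in the image of the neighbourhood. The $q$ neighbourhoods have open images with a common point, so the images of the $q$ generic subsets intersect.
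\end{proof}

\subsection{Thin networks}\label{sub:networks}
A \emph{network} is a connected graph with masses $m_v>0$ on its vertices and conductances $c_e>0$ on its edges. One vertex $o$ is joined, by an edge of conductance $c_*$, to an additional vertex $*$ called the \emph{port}. The network equation is
\begin{equation}\label{eq:network}
\sum_{v'\sim v}c_{vv'}(a_v-a_{v'})=\lambda\, m_va_v\qquad(v\ne*).
\end{equation}
The nonzero solutions with $a_*=0$ are the \emph{modes} $a^{(i)}$, with eigenvalues $0<\mu_1<\mu_2\le\ldots$ and normalization $\sum m_va_v^2=1$. For $\lambda\notin\{\mu_i\}$, the solution with $a_*=1$ is the \emph{response} $a(\lambda)$.

If $\lambda<\mu_1$, then $a(\lambda)$ is positive. Indeed, the matrix of (\ref{eq:network}) is then positive definite and irreducible with nonpositive off-diagonal entries, so its inverse is positive.

We need only three graphs: the single vertex $o$, the \emph{star} with edges $op_1,op_2$, and the \emph{triangle} with the further edge $p_1p_2$. For the single vertex, $\mu_1=c_*/m_o$ and $a_o(\lambda)=\mu_1/(\mu_1-\lambda)$.

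To attach a network to $U$ at $x$, draw it on the outer side of the straight segment. The vertices are disjoint smooth convex \emph{rooms} of areas $m_v$, and the port is $x$. The edges are disjoint segments which meet flat pieces of the walls orthogonally. Scale this picture by $\delta$ about $x$. Replace each edge $e$ by a rectangular \emph{passage} with
\[
\textrm{width}/\textrm{length}=\delta^2c_e,
\]
so that the width is of order $\delta^3$. Join the ends of the passages to the walls by a fixed smooth rounding, scaled to the width. This gives a smooth domain $U^\delta$.

A \emph{reduced room} is a scaled room with a half-disc removed around each mouth. The radius of these half-discs is a small fixed multiple of $\delta$. Let $G_\mu=\sum_jf_j(x)f_j/(\lambda_j-\mu)$ be the Green function of $U$ with pole $x$. Let $\lambda^0_1\le\lambda^0_2\le\ldots$ list the eigenvalues of $U$ and of the network together.

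\begin{lem}\label{lem:asymptotics}
As $\delta\to0$, we have $\liminf\lambda_k(U^\delta)\ge\lambda_k^0$ for every $k$. If $\lambda_1^0<\cdots<\lambda^0_{k+1}$, then $\lambda_k(U^\delta)\to\lambda_k^0$, and a corresponding eigenfunction $u$ can be normalized as follows.
\begin{enumerate}
\item If $\lambda_k^0=\lambda_j(U)$, then $u\to f_j$ in $H^1(U)$ and smoothly away from $x$, and $\|u\|_{H^1(U^\delta\setminus U)}\to0$. On the reduced room $v$, uniformly, $u\to f_j(x)\,a_v(\lambda_j)$ and $\nabla u\to0$.
\item If $\lambda_k^0=\mu_i$, then $\|u\|_{L^2}\sim\delta$, and $\delta^{-2}u\to c_*a^{(i)}_oG_{\mu_i}$ on $\overline U$, smoothly away from $x$. On the reduced room $v$, uniformly, $u\to a_v^{(i)}$ and $\nabla u\to0$.
\end{enumerate}
The same holds if the deformation of $U$ and the masses depend on $\delta$ and converge as $\delta\to0$.
\end{lem}

\begin{lem}\label{lem:count}
In either case of lemma \ref{lem:asymptotics}, let $F$ be the stated limit on $U$. Assume that the radius of $D$ is sufficiently small in terms of an upper bound for $\lambda_k^0$. Assume that $F$ is regular on $\overline U\setminus D$ and has no zeros on the semicircle, and that the limits in the rooms are nonzero. Give each vertex the sign of its limit, and give the port the sign of $F$ on the semicircle. Then, for small $\delta$,
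\[
\nu(u)=\nu(F|_{U\setminus D})+\#\{\textrm{nodal domains of the signed network not containing }*\}.
\]
This count persists under small deformations of $U^\delta$. If all the signs agree, then $u$ has that sign throughout $U^\delta\cap D$.
\end{lem}

These two lemmas are proved in section \ref{sec:thin}. Note one consequence. If $f_j$ is regular, has no zeros in $\overline U\cap D$, and $\lambda_j<\mu_1$, then the response is positive and \emph{the attachment does not change $\nu(f_j)$}.

\begin{lem}\label{lem:tune}
Let $U$ be $n$-flexible. Suppose that the network has exactly $p$ eigenvalues not exceeding $\lambda_{n+1}(U)$, and that these are simple and are not eigenvalues of $U$. Suppose also that the matrix $\big((a_v^{(i)})^2\big)_{i\le p,\,v}$ has rank $p$. For small $\delta$, one can deform $U$ and change the masses, by amounts which tend to zero with $\delta$, so that the first $n+p$ eigenvalues of $U^\delta$ are exactly
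\[
\lambda_1(U),\ldots,\lambda_n(U),\ \mu_1,\ldots,\mu_p
\]
in some order. The resulting domain is $(n+p)$-flexible.
\end{lem}

\begin{proof}
We have $\partial\mu_i/\partial m_v=-\mu_i(a_v^{(i)})^2$. Hence there is a finite-dimensional family of deformations and masses for which $(\Lambda_n,\mu_1,\ldots,\mu_p)$ is a local diffeomorphism of the parameters. The corresponding eigenvalues of $U^\delta$ depend continuously on the parameters. By lemma \ref{lem:asymptotics} they converge uniformly to this map on a small closed ball. Brouwer's theorem gives the required parameters, and the ball may shrink with $\delta$.

If flexibility failed along a sequence $\delta\to0$, the functions $\varrho_k$ of $U^\delta$ would satisfy linear relations with unit coefficient vectors. On the old inner boundary outside $D$, the $\varrho_k$ of type (1) converge to those of $U$, and the $\varrho_k$ of type (2) tend to zero. So the coefficients of type (1) tend to zero. On the wall of the reduced room $v$, the function $\delta^2\varrho_k$ tends to zero for type (1) and to $-\mu_i(a_v^{(i)})^2$ for type (2). By the rank condition the remaining coefficients also tend to zero, a contradiction.\end{proof}

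\subsection{The star and the triangle}
The next lemma provides the means of correcting the nodal count.

\begin{lem}\label{lem:pair}
Let $0<\omega_1<\omega_2<\lambda_*<T$. The star and the triangle can each be given masses and conductances such that:
\begin{enumerate}
\item $\mu_1=\omega_1$, $\mu_2=\omega_2$, $\mu_3>T$, and the rank condition of lemma \ref{lem:tune} holds with $p=2$;
\item on $(o,p_1,p_2)$, the first two modes have signs $(+,+,+)$ and $(+,-,+)$;
\item the response $a(\lambda_*)$ has signs $(+,-,-)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the star take $m_o=1$, $c_{op_i}=\omega_i$, and $m_{p_i}=s_i$ close to $1$. As $c_*\to\infty$, we have $\mu_3\to\infty$, while $\mu_i\to\omega_i/s_i$ for $i=1,2$, locally uniformly in $s$. The first two modes concentrate on $p_1$ and $p_2$ respectively. Brouwer's theorem gives masses $s_i\to1$ for which (1) holds.

A mode with $a_o=0$ would be nonzero at both $p_1$ and $p_2$, by the equation at $o$. This would force $\omega_1/s_1=\omega_2/s_2$, which is false. So $a_o\ne0$, and interlacing gives
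\[
\mu_1<\omega_1/s_1<\mu_2<\omega_2/s_2.
\]
Now (2) follows from $a_{p_i}=a_o\,\omega_i/(\omega_i-\lambda s_i)$. The same formula gives (3), since $a_o(\lambda_*)\to1$ as $c_*\to\infty$.

For the triangle, add the edge $p_1p_2$ with a small conductance. The rank condition lets us readjust the masses to restore (1), and the strict signs persist.
\end{proof}

On both graphs the two modes have one and two nodal domains respectively. The responses behave differently: the negative vertices form two nodal domains on the star and only one on the triangle.

\section{Proof for Discrete Graphs}\label{sec:discrete}

We write $n_-(A)$ for the number of negative eigenvalues of $A$. If $f$ is a nowhere vanishing null vector of a Schr\"odinger operator $A$, then
\begin{equation}\label{eq:groundstate}
\av{fh,A(fh)}=\sum_{\textrm{edges }\{u,v\}}(-A_{uv})f(u)f(v)\,(h(u)-h(v))^2 .
\end{equation}
The right side is nonpositive whenever $h$ is constant on the nodal domains of $f$. This is the usual route to the discrete Courant bound \cite{DGLS}.

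\begin{proof}[Proof of theorem \ref{thm:discrete}]
Since $\nu_{|\V|}=|\V|$, the last eigenvector changes sign on every edge, and so the graph is bipartite. Suppose that it has a cycle. Let $B$ be a maximal $2$-connected subgraph containing that cycle, let $b$ be its number of vertices, and let $W$ be the set of remaining vertices. Every component of the subgraph induced on $W$ has exactly one neighbour in $B$.

No $\lambda_n$ is an eigenvalue of the principal submatrix $L_W$. Otherwise there would be an eigenvector $g$ of $L_W$ supported on one component, whose neighbour in $B$ we call $v$. Extend $g$ by zero. Then $(L-\lambda_n)g$ is supported at $v$ and is orthogonal to $f_n$, so it vanishes. Thus $g$ would be an eigenvector of $L$ with zeros, contrary to the assumption.

For $\lambda$ outside the spectrum of $L_W$, consider the Schur complement
\[
M(\lambda)=L_B-\lambda-L_{BW}(L_W-\lambda)^{-1}L_{WB}.
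\]
The last term is diagonal, so $M(\lambda)$ is a Schr\"odinger operator on $B$. Its index is
\[
n_-(M(\lambda))=n_-(L-\lambda)-n_-(L_W-\lambda).
\]
The right side passes from $0$ to $b$ as $\lambda$ runs over $\R$. Its upward jumps have size one and occur at the eigenvalues of $L$. Hence there is an $n$ with $n_-(M(\lambda_n))=b-2$.

The kernel of $M(\lambda_n)$ is spanned by $f_n|_B$, so (\ref{eq:groundstate}) gives $\nu(f_n|_B)\le b-1$. Applied to $L-\lambda_n$, it also shows that at most $n_-(L_W-\lambda_n)$ nodal domains of $f_n$ lie within $W$. Therefore
\[
n=\nu_n\le\nu(f_n|_B)+n_-(L_W-\lambda_n)\le b-1+n_-(L_W-\lambda_n)=n,
\]
and $\nu(f_n|_B)=b-1$. This means that $f_n$ changes sign on every edge of $B$ but one. That edge lies on a cycle of $B$, which has even length. The cycle then carries an odd number of sign changes, which is impossible.
\end{proof}

\section{Proofs for Planar Drums}\label{sec:drums}

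We say that admissible domains $U_1,\ldots,U_q$ are \emph{matched to order $N$} if they are $N$-generic and $N$-flexible, and share both $\lambda_1,\ldots,\lambda_N$ and $\nu_1,\ldots,\nu_N$. The initial domains are matched to order $0$ in the clamped case and to order $1$ in the free case. For $T>0$ put
\[
E(T):=\sum_{i=1}^q\max\big(0,\ \#\{k:\lambda_k(U_i)\le T\}-N\big).
\]
This is the total number of unmatched eigenvalues up to $T$.

\begin{prop}\label{prop:step}
Let the domains be matched to order $N$, and let $T>0$. Finitely many moves match them to an order $N'>N$, in such a way that either $\lambda_{N'}>T$ or $E(T)$ has decreased.

Each move, in its turn, can be made arbitrarily small in the following sense.
\begin{enumerate}
\item The radius of $D$ and the perimeter of the attached network are small, and the deformation is $C^\infty$-close to the identity.
\item For $j\le N$, the eigenvalue $\lambda_j$ changes little. The eigenfunction $f_j$, pulled back by the deformation, changes little in $H^1(U)$ and in $C^2(\overline U\setminus D)$. It has small $H^1$ norm on the attached network.
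\item For $j\le N$, the eigenfunction $f_j$ has no zeros in $\overline U\cap D$ before the move. After the move it has the same sign throughout the part of the new domain which lies in $D$.
\end{enumerate}
\end{prop}

We derive the theorem from the proposition first.

\begin{proof}[Proof of theorem \ref{thm:drums}]
Apply the proposition repeatedly with $T=1$ until the top matched eigenvalue exceeds $1$. This takes finitely many applications, since $E(T)$ is a nonnegative integer. Continue with $T=2,3,\ldots$ in the same way. We show that the domains converge, provided that the moves are small enough.

\emph{The limiting domain.} Consider one of the $q$ sequences. Denote by $U^m$, $D_m$ and $\Phi_m$ its domain after move $m$, and the working disc and deformation of that move. We arrange that the discs $D_m$ shrink to a point $x_0$, and that $\Theta_m=\Phi_m\circ\cdots\circ\Phi_1$ converges in $C^\infty$ to a diffeomorphism $\Theta$.

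The map $\Theta_m$ is the identity on $D_m$. Hence $V_m:=\Theta_m^{-1}(U^m)$ is obtained from $V_{m-1}$ by adding the network of move $m$, if there is one. Put
\[
V=\bigcup_mV_m,\qquad\widetilde\Omega=\Theta(V).
\]
This domain is connected and equals $\Omega$ minus a compact subset of $Z$. Its boundary is smooth away from $x_0$, because $V$ and $V_m$ agree outside $D_{m+1}$. Its length is finite if the added perimeters are summable.

\emph{The spectrum.} Each index $j$ is matched from some move on. We make the subsequent changes of $\lambda_j$ summable, and small compared with the neighbouring gaps. The limits $\widetilde\lambda_j$ then increase strictly, tend to infinity, and are the same for all $q$ sequences.

Let $g_j^m=f_j(U^m)\circ\Theta_m$. By (2) we may require, for all large $m$,
\[
\|g_j^m-g_j^{m-1}\|_{H^1(V_{m-1})}+\|g_j^m\|_{H^1(V_m\setminus V_{m-1})}<2^{-m}.
\]
These functions and their gradients, extended by zero, then converge in $L^2$ to a function $g_j\in H^1(V)$ and its gradient. A test function on $V$ restricts to a test function on each $V_m$, and the pulled back metrics converge uniformly. So the weak eigenvalue equations pass to the limit, and the functions $\widetilde f_j=g_j\circ\Theta^{-1}$ are orthonormal eigenfunctions of $\widetilde\Omega$ with eigenvalues $\widetilde\lambda_j$.

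Now let $\varphi$ belong to the form domain of $\widetilde\Omega$. Expand $\varphi\circ\Theta\circ\Theta_m^{-1}$ in the eigenfunctions of $U^m$ and let $m\to\infty$. This gives, for $n\ge1$,
\[
\|\varphi\|^2\le\sum_{j\le n}\av{\varphi,\widetilde f_j}^2+\|\nabla\varphi\|^2/\widetilde\lambda_{n+1}.
\]
Since $\widetilde\lambda_n\to\infty$, the $\widetilde f_j$ form a basis. Hence the resolvent is compact and the spectrum is exactly $\{\widetilde\lambda_j\}$.

\emph{The nodal count.} Fix $j$, and let $m$ be the last move of an application of the proposition after which $j$ is matched. Then $g_j^m$ is regular, and we may take it positive on $\overline V_m\cap D_{m+1}$. It has $\nu_j$ nodal domains in $V_m\setminus D_{m+1}$. We require the sum of all later changes in $C^2(\overline V_m\setminus D_{m+1})$ to be small enough to preserve this number and the positivity on the semicircle. The limit $g_j$ then has both properties.

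By (2) and (3), we can also keep every later $g_j^{m'}$ positive on $V_{m'}\cap D_{m+1}$. Indeed, Hopf's lemma makes it positive up to the free boundary, so it has a positive minimum there before the next move is chosen. Thus $g_j\ge0$ on the connected set $V\cap D_{m+1}$, and $g_j>0$ there by the strong maximum principle. This set merely enlarges the nodal domain which contains the semicircle. Hence $\nu(\widetilde f_j)=\nu_j$, the same number for all $q$ sequences.

Each move is subject to only finitely many of these smallness requirements, so all of them can be met.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:step}]
We attach networks by lemma \ref{lem:tune}, at points where the eigenfunctions under consideration do not vanish. After each round of attachments we restore genericity by lemma \ref{lem:restore}. By the persistence statement in lemma \ref{lem:count}, this does not change the counts obtained from that lemma.

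Every network will have $\mu_1>\lambda_N$. Hence $\nu_1,\ldots,\nu_N$ are preserved, and properties (1)--(3) follow from lemmas \ref{lem:asymptotics} and \ref{lem:count}. Network eigenvalues which are not to be matched will exceed $T$.

\emph{Step 1: making the next eigenvalue flexible.} By lemma \ref{lem:restore} we may assume that the domains are $(N+1)$-generic. Suppose that one of them is not $(N+1)$-flexible. Its functions $\varrho_j$ then satisfy a relation $\sum_{j\le N+1}\alpha_j\varrho_j=0$ on the inner boundary outside $D$. This relation is unique up to a factor and has $\alpha_{N+1}\ne0$. Choose $\omega>\max(T,\lambda_{N+2})$ with
\begin{equation}\label{eq:rational}
\sum_{j\le N+1}\alpha_j\,\frac{\lambda_jf_j(x)^2}{(\omega-\lambda_j)^2}\ne0 .
\end{equation}
This is possible because the left side is a rational function of $\omega$ with a pole at $\lambda_{N+1}$.

Attach a single room with eigenvalue $\omega$, using lemma \ref{lem:tune} with $n=N$ and $p=0$. On the wall of the reduced room, lemma \ref{lem:asymptotics} gives
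\[
\varrho_j\to-\lambda_jf_j(x)^2\omega^2/(\omega-\lambda_j)^2\qquad(j\le N+1).
\]
If the new domain failed to be $(N+1)$-flexible along a sequence $\delta\to0$, its normalized relations would accumulate at a nonzero multiple of $\alpha$. This contradicts (\ref{eq:rational}). So we may assume that all the domains are $(N+1)$-flexible.

\emph{Step 2: matching the next eigenvalue.} Let $\lambda_*=\min_i\lambda_{N+1}(U_i)$. To each domain with $\lambda_{N+1}>\lambda_*$ attach a single room with eigenvalue $\lambda_*$, using lemma \ref{lem:tune} with $n=N$ and $p=1$. Then apply lemma \ref{lem:restore}. The domains are now $(N+1)$-generic and $(N+1)$-flexible, and share their first $N+1$ eigenvalues. We keep the name $\lambda_*$ for the last of these. Only the numbers $\nu_{N+1}(U_i)$ may still differ. If $N=0$ they all equal one, so assume $N\ge1$.

\emph{Step 3: matching the next nodal count.} In each domain choose the working disc so that $f_1,\ldots,f_{N+1}$ have no zeros in $\overline U\cap D$. As $\omega\downarrow\lambda_N$,
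\[
(\omega-\lambda_N)\,G_\omega\to-f_N(x)f_N\quad\textrm{in }C^2(\overline U\setminus D).
\]
We can therefore choose $\lambda_N<\omega_1<\omega_2<\lambda_*$, the same for all the domains, with the following property. Each of $G_{\omega_1},G_{\omega_2}$ is regular on $\overline U\setminus D$, has $\nu_N$ nodal domains there, and is negative on the semicircle.

Attach to each domain either the star or the triangle of lemma \ref{lem:pair}, with $\mu_3>\max(T,\lambda_{N+2})$. Use lemma \ref{lem:tune} with $n=N+1$ and $p=2$. In every domain the eigenvalues which follow $\lambda_N$ are now $\omega_1,\omega_2,\lambda_*$.

For the two modes, the port has the sign opposite to that of $o$, because $G_{\omega_i}$ is negative on the semicircle. For $\lambda_*$, the port has the sign of $o$. Let $\nu_*$ be the count belonging to $\lambda_*$ before the attachment. Lemma \ref{lem:count} gives the new counts:
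\[
\begin{array}{l|ccc}
 & \omega_1 & \omega_2 & \lambda_*\\ \hline
\textrm{star} & \nu_N+1 & \nu_N+2 & \nu_*+2\\
\textrm{triangle} & \nu_N+1 & \nu_N+2 & \nu_*+1
\end{array}
\]
Use the triangle in the domains where $\nu_*$ is largest and the star in all the others. After lemma \ref{lem:restore} we are back at the start of step 3, with $N+2$ in place of $N$. The difference between the largest and the smallest $\nu_*$ has dropped by one. Finitely many repetitions make it zero, and the domains are then matched up to and including $\lambda_*$.

\emph{Step 4: progress.} By the first assertion of lemma \ref{lem:asymptotics}, sufficiently small moves do not increase the number of eigenvalues up to $T$, except by those inserted in steps 2 and 3. All the inserted eigenvalues end up matched. If $\lambda_*>T$ in step 2, we keep it so, and $\lambda_{N'}>T$. Otherwise, a domain which attains the minimum in step 2 has one of its own eigenvalues up to $T$ matched. Hence $E(T)$ decreases.
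\end{proof}

\section{Thin Versions of a Network}\label{sec:thin}

It remains to prove lemmas \ref{lem:asymptotics} and \ref{lem:count}. We count the rounded mouths as parts of the rooms, and write $U^+$ for $U$ together with its rounded mouth. These sets are uniformly bi-Lipschitz images of the unrounded ones. A room has area $\delta^2m_v+O(\delta^6)$ and a passage has area $O(\delta^4)$.

Denote by $\av\varphi_v$ the mean of $\varphi$ over room $v$, and by $\av\varphi_{e,v}$ its mean over the end of passage $e$ at $v$. Put $\ell=\sqrt{\log(1/\delta)}$. The Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\|\varphi-\av\varphi_v\|_{L^2(\textrm{room})}\le C\delta\|\nabla\varphi\|,\qquad
\|\varphi-\av\varphi_{e,v}\|_{L^2(\textrm{passage})}\le C\delta\|\nabla\varphi\|.
\end{equation}
We also have
\begin{equation}\label{eq:log}
|\av\varphi_{e,v}-\av\varphi_v|\le C\ell\|\nabla\varphi\|,\qquad
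|\av\varphi_{e,*}|\le C\ell\|\varphi\|_{H^1(U^+)}.
\end{equation}
To see this, pass from the mouth to the scale of the room, or of $U$, through $O(\ell^2)$ dyadic half-annuli. Consecutive means differ by at most a constant times the $L^2$ norm of the gradient on the two half-annuli. Then apply the Cauchy--Schwarz inequality. All constants below are uniform for deformations and masses near fixed ones.

\begin{proof}[Proof of lemma \ref{lem:asymptotics}]
\emph{The lower bound.} Let $\varphi$ be bounded in $H^1(U^\delta)$, and put $b_v=\delta\av\varphi_v$ and $b_*=0$. The energy in a passage $e=vv'$ is at least $\delta^2c_e(\av\varphi_{e,v}-\av\varphi_{e,v'})^2$. Together with (\ref{eq:poincare}) and (\ref{eq:log}), this gives
\begin{align*}
\int_{U^\delta}\varphi^2&=\int_U\varphi^2+\sum_vm_vb_v^2+o(1),\\
\int_{U^\delta}|\nabla\varphi|^2&\ge\int_U|\nabla\varphi|^2+\sum_{e=vv'}c_e(b_v-b_{v'})^2-o(1).
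\end{align*}
Apply this to the span of the first $k$ eigenfunctions, along any sequence on which $\lambda_k(U^\delta)$ is bounded. The min-max principle yields $\liminf\lambda_k(U^\delta)\ge\lambda_k^0$.

\emph{Approximate eigenfunctions.} Let $\chi$ be a cutoff at scale $\delta^3$ about $x$, equal to one near the mouth. For a function $g$ on $U$ put $g^\flat=g-\chi\,(g-g(x))$, and extend it by $g(x)$ to $U^+$. The norm $\|g^\flat-g\|_{H^1(U)}$ is $O(\delta^3)$ for smooth $g$. For $g\in H^2(U)$ it is at most $C\delta^{3/2}\|g\|_{H^2}$, by the embeddings of $H^2$ into $C^{1/2}$ and $W^{1,4}$.

Write $\lambda=\lambda_k^0$. Take $(f,a)=(f_j,\,f_j(x)a(\lambda_j))$ in case (1) and $(f,a)=(0,a^{(i)})$ in case (2). In both cases $a$ solves (\ref{eq:network}) with $a_*=f(x)$. Define $\widetilde u$ to be $f^\flat$ on $U^+$, the constant $a_v$ on room $v$, and linear along each passage. For a test function with $\|\varphi\|_{H^1}\le1$,
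\[
\int_{U^\delta}(\nabla\widetilde u\cdot\nabla\varphi-\lambda\widetilde u\varphi)
=\delta^2\sum_{e=vv'}c_e(a_v-a_{v'})(\av\varphi_{e,v}-\av\varphi_{e,v'})
-\delta^2\lambda\sum_vm_va_v\av\varphi_v+O(\delta^2).
\]
By (\ref{eq:log}), at a cost of $O(\delta^2\ell)$ we may replace $\av\varphi_{e,v}$ by $\av\varphi_v$ and $\av\varphi_{e,*}$ by zero. The two sums then cancel, by (\ref{eq:network}). So the whole expression is $O(\delta^2\ell)$.

Since $\|\widetilde u\|_{L^2}\ge c\delta$, the spectral theorem gives an eigenvalue of $U^\delta$ which tends to $\lambda$. The same applies to $\lambda^0_1,\ldots,\lambda^0_{k-1}$. In view of the lower bound, $\lambda_k(U^\delta)\to\lambda$, and all other eigenvalues stay away from $\lambda$. The projection $u$ of $\widetilde u$ onto this eigenspace therefore satisfies
\begin{equation}\label{eq:close}
\|u-\widetilde u\|_{H^1(U^\delta)}=O(\delta^2\ell).
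\end{equation}

In particular, $\av u_v=a_v+O(\delta\ell)$, and $\|\nabla u\|_{L^2}=O(\delta^2\ell)$ on each room. Rescale the room to unit size, so that the equation becomes $\Delta u=O(\delta^2)u$. Elliptic estimates up to the boundary show that $u-\av u_v$ is $O(\delta^2\ell)$ in $C^1$ on the rescaled reduced room. In the original scale this gives $u\to a_v$ and $|\nabla u|=O(\delta\ell)$. The remaining claims of case (1), and the norm in case (2), follow from (\ref{eq:close}) and elliptic regularity.

\emph{The Green function in case (2).} Write $\lambda^\delta=\lambda_k(U^\delta)$. For $g\in L^2(U)$ let $\varphi=(-\Delta_U-\lambda^\delta)^{-1}g$. Since $\mu_i$ is not an eigenvalue of $U$, we have $\|\varphi\|_{H^2}\le C\|g\|$. Test the equation for $u$ with the function which equals $\varphi^\flat$ on $U^+$, decreases linearly to zero along the passage $e=*o$, and vanishes elsewhere. By (\ref{eq:close}) we have $\|u\|_{H^1(U^+)}=O(\delta^2\ell)$, and we obtain
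\[
\int_Uug=\delta^2c_*\big(\av u_{e,o}-\av u_{e,*}\big)\varphi(x)+o(\delta^2)\|g\|.
\]
By (\ref{eq:log}) and (\ref{eq:close}), the bracket tends to $a_o$. Also $\varphi(x)=\int_UG_{\lambda^\delta}\,g$. Hence $\delta^{-2}u\to c_*a_oG_{\mu_i}$ in $L^2(U)$. Elliptic regularity makes the convergence smooth away from $x$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:count}]
For small $\delta$, the function $u$ has the prescribed sign on each reduced room and on the semicircle. In $U\setminus D$ it has as many nodal domains as $F$.

The rest of $U^\delta$ consists of one \emph{connector} for each edge, namely a passage together with the half-discs at its two ends. At the port the half-disc is $U\cap D$. On each of the two semicircles which bound a connector, $u$ has a constant sign.

Let $r$ be the radius of $D$, and let $\varphi\in H^1(U^\delta)$ vanish outside a connector. The Poincar\'e inequality on the half-discs, together with (\ref{eq:poincare}) and (\ref{eq:log}), gives
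\[
\|\varphi\|^2\le(Cr^2+o(1))\|\nabla\varphi\|^2
\]
with an absolute constant $C$. We require $Cr^2\lambda_k^0<1$. The restriction of $u$ to a nodal domain, extended by zero, lies in $H^1$ and has Rayleigh quotient $\lambda_k(U^\delta)$. So no nodal domain is contained in a connector. Consequently, every component of $\{u\ne0\}$ within a connector reaches an end of its own sign.

If both ends are positive, then $u\ge0$ in the connector, and $u>0$ there by the strong maximum principle. The connector then joins the two nodal domains at its ends. The same holds for two negative ends. If the ends have opposite signs, the connector neither joins nodal domains nor creates new ones. This proves the formula and the last assertion of the lemma. All the conditions used here are open under deformations.
\end{proof}

\section{A discussion}

The two theorems rest on the same phenomenon. In a discrete graph a cycle forces some eigenvector to fall short of Courant's bound, and theorem \ref{thm:discrete} says that this loss always shows in the nodal count. In theorem \ref{thm:drums} the loss is a resource. One additional thin passage removes one nodal domain from a chosen eigenfunction, and leaves the counts of all the earlier ones as they were. Free boundaries allow such a device to be made arbitrarily small at a fixed frequency, so infinitely many of them fit into a small disc.

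The theorem thus rules out any recovery of the outer rim of a planar drum from its spectrum and nodal count, unless one assumes something about the rest of its boundary. Smoothness away from a single point, even together with finite length, is not enough.

We have not settled the question for drums which are clamped along their whole boundary, for Lipschitz drums, or for simply connected ones. Each of these restrictions removes something which the proof uses. A small clamped room has only high frequencies. A Lipschitz boundary obeys Weyl's law, which limits the number of eigenvalues one can insert. Finally, each triangle encloses a hole. The last restriction seems the most likely to be lifted, perhaps by using a two-dimensional junction of several passages in place of the cycle. For the first two, a positive answer to the question of \cite{GKS} remains possible.

\end{document}
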